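# Definable Graphings: Determinism, Randomness and Pointers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiller's models of linear logic represent programs as graphings, and he proposed using the ergodic theory of graphings to separate complexity classes. His models capture the multihead hierarchies that exhaust logarithmic space. This paper proves a separation at every level of the corresponding hierarchies for two-dimensional inputs. For each $k\ge2$, some set of Boolean matrices is decided with zero error and in expected polynomial time by a probabilistic machine with $k$ pointers, but is accepted by no deterministic machine with $k$ pointers. In particular, nondeterministic four-way automata are stronger than deterministic ones for every number of heads or bounded counters. Blum and Hewitt proved this for one head in 1967. The proof turns a deterministic machine into a piecewise affine graphing, shrinks the graphing by a Rokhlin lemma, and diagonalises against the result with tables hidden in the input.

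## 1 Introduction

### 1.1 Context

**Graphings and complexity.** A graphing is a graph whose edges are partial maps of a measure space. Seiller [21] built models of linear logic in which programs are graphings and running a program means following paths. He expected restrictions on the available maps to determine complexity classes, and suggested that invariants such as cost and $\ell^2$-Betti numbers could tell these classes apart [21, 22].

The first expectation has been met. For every $k$, his models characterise the languages of deterministic, nondeterministic and probabilistic two-way automata with $k$ heads [23, 24]. These characterisations do not say whether the modes of computation differ at a given $k$.

**Heads and pointers.** That question is much older. The multihead hierarchies exhaust $\mathsf L$ and $\mathsf{NL}$ [13] and are strict [17]. Whether nondeterminism helps at a fixed number of two-way heads is listed as open in the survey [14]. Separations are known for one-way heads [26], for heads making few reversals [2], and for automata with one counter [5, 6]. An exponential gap in the number of states of one-head automata was recently announced [19].

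On two-dimensional inputs, Blum and Hewitt [3] separated determinism from nondeterminism for one head. Ďuriš, Hromkovič and Inoue [7] placed Las Vegas computation strictly between the two. To our knowledge, no such separation was known for every number of unrestricted heads, on words or on pictures.

### 1.2 Outline

A *$k$-pointer machine* is a finite automaton with $k$ indices into an $n\times n$ matrix, such as the adjacency matrix of a graph. It can increment, decrement and compare its indices, and read the entry addressed by any two of them. As for words, the deterministic and nondeterministic machines of this kind, over all $k$, accept exactly the sets of matrices in $\mathsf L$ and in $\mathsf{NL}$.

**Theorem 1.** *For every $k\ge2$ there is a set of Boolean square matrices that is decided by a zero-error probabilistic $k$-pointer machine in expected polynomial time, and is accepted by no deterministic $k$-pointer machine. The probabilistic machine reads the input through its first two pointers only, and uses the others as bounded counters.*

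**Corollary 2.** *In each of the following models, some language is accepted nondeterministically together with its complement, but is not accepted deterministically:*

1. *$k$-pointer machines, for every $k\ge2$;*
2. *four-way automata with $r$ heads on square pictures, with or without sensing, for every $r\ge1$;*
3. *four-way automata with one head and $r$ counters bounded by the side of the picture, for every $r\ge0$.*

The proof is a diagonalisation. Given a deterministic machine $M$, we build a matrix on which one fixed machine gives the same answer as $M$. The difficulty is that $M$ has $qn^k$ configurations with $q$ arbitrary, while the number of states of the simulator is fixed. The simulator must therefore outrun $M$ by an arbitrary factor, on an input that $M$ also sees. This takes three steps.

- A piecewise affine map can be replaced by its first-return map on a subset of arbitrarily small measure (Section 3).
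- However complicated this first-return map is, it is a composite of a fixed number of lookups in small tables (Section 4).
- The tables can be written in the input so that coin tosses read them, while $M$ cannot read them without tying up a third pointer (Sections 5 and 6). The behaviour of $M$ is then a piecewise affine map that does not depend on the tables, apart from rare explicit queries.

The argument needs two-dimensional inputs. It does not settle the corresponding question for multihead automata on words.

### 1.3 Motivations and Perspectives

#### 1.3.1 Derandomisation

The equality $\mathsf L=\mathsf{BPL}$ has recently been announced [18]. It implies that the deterministic and zero-error hierarchies of Theorem 1 have the same union. Theorem 1, which does not use that result, shows that they differ at every level. Thus no derandomisation of logarithmic space can preserve the number of pointers, whatever it spends in states or in time.

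#### 1.3.2 Measure and Lower Bounds

The dynamical viewpoint supplies the speed-up. A deterministic machine gives a graphing with a single outgoing map, and induction makes the cost of such a graphing, in the sense of Levitt [16] and Gaboriau [10], as small as we like.

Several ingredients have classical sources. Theorem 11 is a definable form of Rokhlin's lemma and Kakutani's induced transformation. Lemma 13 combines Büchi's carry automata [4] with table lookup in the manner of the Four Russians [1]. Lemma 19 is the boundary-counting argument of [3], with counter displacements recorded as in [5, 6]. Combining a speed-up with diagonalisation is the pattern of Paul, Pippenger, Szemerédi and Trotter [20].

## 2 Pointer Machines: Halting and Encodings

We write $[n]=\{0,\dots,n-1\}$. A *matrix* over a finite alphabet $\Sigma$ is a map $P:[n]^2\to\Sigma$. The first coordinate is the column and increases rightwards. The second is the row and increases upwards. Distances are taken in the sup norm.

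**Definition 3.** A *$k$-pointer machine* has finitely many states and pointers $z_1,\dots,z_k\in[n]$, initially $0$. It *observes* all letters $P(z_i,z_j)$, all equality tests $z_i=z_j$, and the end tests $z_i=0$ and $z_i=n-1$. Given its state and observation, it accepts, rejects, or changes state and adds a vector of $\{-1,0,1\}^k$ to its pointers, which must stay in $[n]$. A deterministic machine has one choice at each step and may run forever. A nondeterministic machine may have several choices, and a probabilistic one chooses by tossing fair coins.

A machine is *simple* if it observes only $P(z_1,z_2)$ and the end tests.

The next lemma is due to Sipser [25]. A general form appears in [15].

**Lemma 4.** *Every deterministic $k$-pointer machine is equivalent to one that halts on all inputs, and that is simple if the original is. Hence the deterministic class is closed under complement.*

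*Proof.* Make the machine reset its pointers before accepting, so that it has a unique accepting configuration. The configurations leading to this one form a finite tree, whose parent map is the transition.

A child of a configuration is specified by a state and a move, so the candidates form a fixed finite list. A machine with the same pointers can visit a candidate, test whether it is a child, and come back. When it returns from a child, the transition tells it which candidate that was. It can therefore traverse the tree depth first. It accepts if it meets the initial configuration, and rejects otherwise. ∎

**Lemma 5.** *It suffices to prove Theorem 1 over some finite alphabet.*

*Proof.* Code the letters by $r\times r$ Boolean blocks. A simple machine can check that a Boolean matrix is a code, and can then simulate a simple machine on the decoded matrix with constant slowdown. Conversely, a deterministic machine for the coded language can be simulated on the uncoded matrix, with $\lfloor z_i/r\rfloor$ in the pointers and $z_i\bmod r$ in the state. ∎

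Corollary 2 follows from Theorem 1. Replacing coin tosses by choices gives simple nondeterministic machines for the language and its complement. A simple machine is a four-way automaton with $k-2$ bounded counters. If $k=2r$, it is also an $r$-head automaton, since a head can serve as two counters. In the other direction, the deterministic automata in (2) and (3) are simulated by deterministic machines with $2r$ and $r+2$ pointers respectively.

## 3 Definable Graphings and Induction

### 3.1 First Definitions

A *Presburger set* is a set definable in $(\mathbb N,+,<)$. We use three classical facts [8, 9, 12].

- **(P1)** Every Presburger set is a Boolean combination of linear inequalities and congruences with integer coefficients.
- **(P2)** Every Presburger set is a finite disjoint union of sets $a+\mathbb Nv_1+\dots+\mathbb Nv_j$, with linearly independent nonnegative integer vectors $v_i$.
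- **(P3)** The domain of a Presburger function has a finite Presburger partition on whose parts the function is affine with rational coefficients.

Fact (P3) follows by applying (P2) to the graph of the function.

**Definition 6.** A *definable set* is a family $X=(X_B)_{B\ge2}$ with $X_B\subseteq\Lambda\times[B]^r$, where $\Lambda$ is a fixed finite set, such that $\{(B,\lambda,y):(\lambda,y)\in X_B\}$ is Presburger. We call $B$ the *base*, $\lambda$ the *label*, and the coordinates of $y$ the *digits*. A partial map is definable if its graph is.

**Remark 7.** Fix $c$ and let $m=B^c$. An integer of size $O(m)$ is represented by $c$ digits and a label. Addition and order are definable in this representation, because the carries are bounded. So is every Presburger condition on $m$ and such integers whose quantifiers are bounded by $O(m)$. Permutations of the digits are also definable.

**Lemma 8.** *If $X$ is definable and $|X_B|=O(B^d)$, there is a definable injection of $X$ into $\Lambda'\times[B]^d$ for some finite set $\Lambda'$.*

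*Proof.* Fix a label and apply (P2) to the set of pairs $(B,y)$. Consider a piece with periods $v_1,\dots,v_j$. Each period has a positive $B$-coordinate, since the digits are smaller than $B$. The piece therefore has $\Omega(B^j)$ points with base at most $B$. By hypothesis it has $O(B^{d+1})$ such points, so $j\le d+1$.

Two points of the piece with the same base thus differ by a vector in a fixed space of dimension at most $d$. The projection onto some set of at most $d$ digits is injective on that space. Send each point to its label, the index of its piece, and these digits, padded with zeros. ∎

### 3.2 Slices and Measure

From now on $b$ tends to infinity through the factorials. Any fixed positive integer therefore divides $b$ when $b$ is large.

**Definition 9.** Let $B=b^\sigma$ with $\sigma\ge1$. Write $y\in[B]^d$ as $\sum_{i<\sigma}b^iy_i$ with $y_i\in[b]^d$. The vectors $y_i$ are the *slices* of $y$. The *ends* of $(\lambda,y)$ consist of $\lambda$ and the slices with index in $\{0,\sigma-1\}$.

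**Lemma 10.** *Let $X\subseteq\Lambda\times[B]^d$ be definable and let $B=b^\sigma$. Then $|X_B|/B^d$ converges, and*
$$\frac{|\mathrm{ends}(X_B)|}{b^{\,d\min(\sigma,2)}}=\frac{|X_B|}{B^d}+O(1/b).$$

*Proof.* Fix a label and apply (P1), with a common modulus $W$ dividing $b$. In each residue class modulo $W$, and up to $O(B^{d-1})$ points, $X_B$ consists of the points in the dilate by $B$ of a fixed finite union of polytopes. This gives convergence.

The formula is trivial for $\sigma=1$. For $\sigma\ge2$, the congruences depend only on $y_0$. Fixing $y_{\sigma-1}$ confines $y$ to one of $b^d$ cubes. The hyperplanes of the description meet $O(b^{d-1})$ of these cubes, and on every other cube the inequalities have constant truth values. So outside a union of cubes of density $O(1/b)$, membership depends only on the ends. ∎

For sets with $d$ digits we put
$$e=3d,\qquad B=b^e,\qquad \mu(X)=\lim|X_B|/B^d.$$
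This is a finitely additive measure of total mass $|\Lambda|$.

By (P3), a definable partial map is a finite family of affine maps with disjoint sources. We call it a *definable graphing*. Its *cost* is the measure of its domain. The maps need not be injective or preserve $\mu$.

### 3.3 Induction

Let $f$ be a partial map of $V$ to itself and let $A\subseteq V$. The *first-return map* $f_A$ sends $a\in A$ to $f^t(a)$, for the least $t\ge1$ with $f^t(a)\in A$, if there is one. It is the analogue of Seiller's execution, with the complement of $A$ as the cut.

**Theorem 11.** *Let $f$ be a definable partial map of a definable set $V\subseteq\Lambda\times[B]^d$ to itself. Let $V_0\subseteq V$ be definable with $\mu(V_0)=0$, and let $\delta>0$. There is a definable set $A$ with $V_0\subseteq A\subseteq V$ and $\mu(A)<\delta$ such that $f_A$ is definable.*

*Proof.* Choose $\eta\in(0,1)$ and an integer $T$ with $(\eta+(1-\eta)^T)|\Lambda|<\delta/2$. Call $v\in V$ *long* if its $T$ iterates $f^i(v)$, $0\le i<T$, are defined and distinct.

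For an integer $K$, give $(\lambda,y)$ the *colour*
$$(\lambda,\ y\bmod K,\ \lfloor Ky/B\rfloor).$$
There are finitely many colours, and each colour class is definable. Let $C_K$ be the set of long points two of whose $T$ iterates have the same colour.

We claim that $\mu(C_K)\to0$ as $K\to\infty$. By (P3), the long points have a finite definable partition, independent of $K$, on whose parts each iterate has a constant label and affine digits. Fix a nonempty part and two iterates with the same label. They are distinct, so in some digit their difference is a nonzero affine expression $\varphi(y)+uB+u'$, with $\varphi$ linear.

- If $\varphi=0$ and $u=0$, the colours differ as soon as $K>|u'|$.
- Otherwise, equal colours force $|\varphi(y)+uB+u'|<B/K$. This set has measure $O(1/K)$ if $\varphi\ne0$. If $\varphi=0$, it has measure zero for large $K$.

This proves the claim. Fix $K$ with $\mu(C_K)<\delta/2$.

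Select each colour independently with probability $\eta$. Let $A_1$ be the set of points of $V$ with a selected colour. Let $A_2$ be the set of long points none of whose $T$ iterates lies in $A_1$. There are finitely many possible selections, and each gives definable sets. The expectation of $\mu(A_1\cup A_2)$ is at most
$$\eta|\Lambda|+(1-\eta)^T|\Lambda|+\mu(C_K)<\delta.$$
Fix a selection with $\mu(A_1\cup A_2)<\delta$, and put $A=V_0\cup A_1\cup A_2$.

Suppose $a\in A$ first returns at time $t$. The points $f(a),\dots,f^{t-1}(a)$ lie outside $A$. They are distinct, since a repetition would prevent the return. If $t>T$, then $f(a)$ lies in $A_2$, a contradiction. All return times are therefore at most $T$, and $f_A$ is definable. ∎

## 4 Factorisation through Tables

Induction lowers the cost but increases the number of affine pieces. We now show that the number of pieces is irrelevant to a machine with tables. We keep $e=3d$ and $B=b^e$, and assume $d\ge2$.

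**Definition 12.** Let $A_B\subseteq\Lambda\times[B]^d$. Choose an injection of $\mathrm{ends}(A_B)$ into $([b]^d)^2$. The associated *packing* $\mathrm{enc}:A_B\to[B]^d$ drops the label and replaces slices $0$ and $e-1$ by the image of the ends.

A packing is injective. By Lemma 10, a definable set of measure less than $1$ has a packing for all large $b$.

Call a definable map $(\lambda,y)\mapsto(\lambda',y')$ *elementary* if
$$Dy'=G_\lambda y+u_\lambda B+v_\lambda,\tag{1}$$
where $D$ is a positive integer, and the integer matrix $G_\lambda$ and the integer vectors $u_\lambda,v_\lambda$ depend only on $\lambda$. There is no further condition on $\lambda'$.

**Lemma 13.** *Let $F:A\to A'$ be elementary, with $\mu(A)<1$. For all large $b$ and all packings $\mathrm{enc}$ of $A_B$ and $\mathrm{enc}'$ of $A'_B$, there are maps $H_0,\dots,H_{e-1}$ of $[B]^d$ to itself such that*
$$H_{e-1}\circ\dots\circ H_0\circ\mathrm{enc}=\mathrm{enc}'\circ F.$$
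*The map $H_i$ reads and changes only slices with index in $\{0,i-1,i,i+1,e-1\}$.*

*Proof.* We compute $y'$ from its lowest slice upwards, and pack the carry into the slices as we go.

*Carries.* Let $E$ be the set of triples $(\lambda,y,y')$ with $(\lambda,y)\in A$ and $y'$ given by (1). Describe by (P1) the set $E$ and its subsets on which $\lambda'$ takes each value. Let $W$ be a common modulus. List the affine forms
$$\varphi(y,y')+u_\varphi B+v_\varphi$$
whose nonnegativity is tested, and add to the list the coordinates of $G_\lambda y-Dy'+u_\lambda B+v_\lambda$. Assume that $W$ and $D$ divide $b$.

Write $y_{<i}=y\bmod b^i$ and $y_{\ge i}=\lfloor y/b^i\rfloor$. The *carry* $\kappa_i$ consists of the label $\lambda$, the integers
$$\xi_{i,\varphi}=\left\lfloor\frac{\varphi(y_{<i},y'_{<i})+v_\varphi}{b^i}\right\rfloor,$$
and, for $i\ge1$, the residues of $y$ and $y'$ modulo $W$. Carries range over a finite set independent of $b$. They have three properties.

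(a) The carry $\kappa_{i+1}$ is determined by $\kappa_i$, $y_i$ and $y'_i$. Indeed, $\xi_{i+1,\varphi}=\lfloor(\xi_{i,\varphi}+\varphi(y_i,y'_i))/b\rfloor$.

(b) For a triple in $E$, the slice $y'_i$ is determined by $\kappa_i$, $y_i$ and $y_{i+1}$, where $y_e=0$. Indeed, (1) gives
$$Dy'_{\ge i}=\xi+G_\lambda y_{\ge i}+u_\lambda b^{e-i},$$
where the vector $\xi$ is part of $\kappa_i$. The given data determine the right side modulo $b^2$. Since $D$ divides $b$, they determine $y'_{\ge i}$ modulo $b$.

(c) A listed form is nonnegative exactly when
$$\xi_{i,\varphi}+\varphi(y_{\ge i},y'_{\ge i})+u_\varphi b^{e-i}\ge0.$$
In particular, $\kappa_e$ determines $\lambda'$.

*Packing the carries.* For $0<i<e$, the *$i$-th stage* of $(\lambda,y)\in A_B$ is the pair
$$(\kappa_i,\ y'_{<i}+b^iy_{\ge i}).$$
Its *window* consists of $\kappa_i$ and the slices with index in $I_i=\{0,i-1,i,e-1\}$.

Fix $i$ and a value $\kappa$ of the carry. The condition $\kappa_i=\kappa$ concerns only the label and the low parts $(y_{<i},y'_{<i})$, and is definable at base $b^i$. Given this condition, (c) shows that membership in $E$ concerns only the high parts, and is definable at base $b^{e-i}$. The triples of $E$ with carry $\kappa$ therefore form a product. Projecting its two factors, we see that the stages with carry $\kappa$ form a product $X_\kappa\times Y_\kappa$, where $X_\kappa\subseteq[b^i]^d$ and $Y_\kappa\subseteq[b^{e-i}]^d$ are definable at those bases.

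There are at most $|A_B|$ stages. Lemma 10, applied to each factor, gives
$$\frac{\#\text{windows}}{b^{d|I_i|}}=\sum_\kappa\frac{|X_\kappa|\,|Y_\kappa|}{B^d}+O(1/b)\le\frac{|A_B|}{B^d}+O(1/b)<1$$
for large $b$. Choose an injection of the windows into $([b]^d)^{I_i}$. Store a stage in $[B]^d$ by replacing its slices in $I_i$ with the image of its window. Store stages $0$ and $e$ as $\mathrm{enc}(\lambda,y)$ and $\mathrm{enc}'(\lambda',y')$, and put $I_0=I_e=\{0,e-1\}$.

The map $H_i$ decodes the window of stage $i$, computes $y'_i$ and $\kappa_{i+1}$ by (b) and (a), and encodes the window of stage $i+1$. The last map also obtains $\lambda'$ by (c). Only the slices in $I_i\cup I_{i+1}$ are involved. On contents of these slices that never arise, let $H_i$ do nothing. ∎

**Theorem 14.** *There is a sequence $\pi_1,\dots,\pi_L$ of pairs of distinct digit positions, depending only on $d$, with the following property. Let $A\subseteq\Lambda\times[B]^d$ be definable with $\mu(A)<1$, and let $F:A\to A$ be definable. For all large $b$ and every packing $\mathrm{enc}$ of $A_B$, there are tables $\rho_1,\dots,\rho_L:[B]^2\to[B]^2$ such that applying $\rho_\ell$ to the pair $\pi_\ell$, for $\ell=1,\dots,L$ in turn, sends $\mathrm{enc}(a)$ to $\mathrm{enc}(F(a))$ for every $a\in A_B$.*

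*Proof.* By (P3), partition $A$ into finitely many definable parts on which $F$ has a constant label and affine digits. Let $A'$ be $A$ with the index of the part added to the label. Then $F$ is the composite of two elementary maps $A\to A'\to A$. Since $\mu(A')=\mu(A)<1$, the set $A'_B$ has a packing for large $b$.

Regard a point of $[B]^d$ as $de$ subdigits in base $b$. Lemma 13 yields $2e$ maps. Each acts on at most $5d$ subdigits, in positions that depend only on $d$ and on its place in the sequence. Two digits contain $2e=6d$ subdigits. We can therefore perform each map by moving its subdigits into digits $0$ and $1$, applying one table, and moving them back. The moves are fixed products of transpositions of subdigits, and each transposition is a table on two digits. ∎

## 5 The Separating Language

Fix $k\ge2$ and put
$$c=6k^2+7,\qquad d=c(k-1),\qquad m=B^c.$$
Take $L$ and $\pi_1,\dots,\pi_L$ from Theorem 14. Digits are numbered from $0$, least significant first, and $[B]^2$ is identified with $[B^2]$.

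### 5.1 Layouts

Let $\rho=(\rho_1,\dots,\rho_L)$ be any tables. An *address* is a triple $\alpha=(\ell,a,a')\in[B]\times[B^2]\times[B^2]$, which takes five digits. Put $\rho[\alpha]=1$ if $1\le\ell\le L$ and $\rho_\ell(a)=a'$. Put $\rho[\alpha]=0$ otherwise.

We use a list of partial maps $g_1,\dots,g_J$ from $[3m]$ to $[m]$, called *layers*. Their number depends only on $k$. Unless stated otherwise, their domain is $[m]$. The *public* layers are:

- all permutations of the $c$ digits, with $g_1$ the identity;
- negation of the top digit modulo $B$;
- the map $x\mapsto B^{c-1}\lfloor x/B^{c-1}\rfloor$;
- the map $x\mapsto x\bmod m$ on $[3m]$;
- the identity restricted to those $x$ whose digit $0$ is $0$ and whose digit $1$ is $1$.

The *hidden* layers are:

- for each $\ell\le L$, the *table layer* that applies $\rho_\ell$ to digits $0$ and $1$;
- the *query layer*, which does nothing if digit $1$ is nonzero, and otherwise replaces digit $0$ by $\rho[\alpha]$, where $\alpha$ is the address in digits $2,\dots,6$.

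Public layers are definable and independent of $\rho$. Hidden layers preserve $\lfloor x/B^2\rfloor$.

**Definition 15.** For an integer $p\ge1$, put
$$s=5pm,\qquad n=(J+4)s,$$
$$\mathrm{col}(x)=s+p(m+x),\qquad \mathrm{row}_j(y)=(j+2)s+p(m+y).$$
The *layout* with parameters $B,p,\rho$ is the following $n\times n$ matrix over $\{0,1,\#\}$.

- It has $1$ at each cell $(\mathrm{col}(x),\mathrm{row}_j(g_j(x)))$.
- It has $\#$ on the horizontal segments $[s,2s)\times\{(j+2)s\}$, for $1\le j\le J+1$.
- It has $\#$ on the vertical segment $\{s\}\times[3s,(J+3)s]$.
- It has $0$ elsewhere.

### 5.2 The Interpreter

Consider the following program. Its memory has $d$ digits, initially zero. It repeats this *round*:

1. For $\ell=1,\dots,L$, apply $\rho_\ell$ to the pair $\pi_\ell$.
2. If digit $0$ is zero, then for each $\nu\in[k^2]$ replace digit $6\nu+2$ by $\rho[\alpha]$, where $\alpha$ is the address in digits $6\nu+3,\dots,6\nu+7$.
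3. If digit $0$ is $0$ and digit $1$ is $1$, accept.

**Lemma 16.** *There is a simple deterministic $k$-pointer machine $U$ that halts on all inputs and accepts a layout exactly when the program accepts.*

*Proof.* Split the memory into registers $x_1,\dots,x_{k-1}$ of $c$ digits each. Store $\mathrm{col}(x_1)$ in $z_1$, and $\mathrm{col}(x_i)$ in $z_{i+1}$ for $i\ge2$. The pointer $z_2$ is reset to $0$ between operations. Using it as a spare counter, $U$ can swap or copy registers.

To initialise, $U$ scans the rows from the bottom until it finds a $1$. This is the cell $(\mathrm{col}(0),\mathrm{row}_1(0))$. It then copies $x_1=0$ to the other registers.

To apply $g_j$ to $x_1$, the machine moves up its column to the $j$-th letter $\#$, and then on to the next $1$. If it meets another $\#$ first, it learns that $g_j(x_1)$ is undefined, and $x_1$ is unchanged. Otherwise it is in row $\mathrm{row}_j(y)$, where $y=g_j(x_1)$. It moves left to the vertical segment, and then diagonally down and right to the next $\#$. Now $z_1=\mathrm{col}(y)$.

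Suppose $k\ge3$. After finding the $1$, the machine can instead go straight down to the next $\#$, incrementing $z_3$ at each step. This adds $m+g_j(x_1)$ to $x_2$. Using the layers that extract the top digit and reduce modulo $m$, it can thus add the top digit of either register to that of the other, modulo $B$. Together with negation, this exchanges the two top digits:
$$(a,a')\to(a,a+a')\to(-a,a+a')\to(a',a+a')\to(-a',a+a')\to(-a',a)\to(a',a).$$

For every $k\ge2$, the machine can therefore perform any fixed permutation of the $d$ digits. So it can apply a layer to any prescribed list of digits. This implements the round. Step 2 applies the query layer to digits $6\nu+2,\,0,\,6\nu+3,\dots,6\nu+7$, in that order, and step 3 uses the last public layer.

On other inputs, let the machine reject whenever a move would leave the matrix. Finally, apply Lemma 4. ∎

### 5.3 Boxes

Let $\Sigma$ consist of $0,1,\#$ and the *box letters*. A box letter carries a data bit, a counter bit, a mark bit, and one flag for each of the four sides of its cell.

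**Definition 17.** A *box* of order $h\ge1$ is a rectangle of box letters, with $h+1$ rows and $2^{h+1}$ columns, such that:

- the flagged sides are exactly those on the boundary of the rectangle;
- the counter bits of column $i$ spell $i$ in binary, for $0\le i<2^{h+1}$;
- exactly two cells are marked, one in the bottom row and one in the left column, and neither is the lower left cell.

The lower left cell is the *anchor*. The *value* of the box is the data bit in the column of the first mark and the row of the second.

A matrix $P$ is *well formed* if its box letters are partitioned into boxes. Its *decoding* $\widehat P$ replaces each anchor by the value of its box, and every other box letter by $0$. We define
$$\mathcal L_k=\{P: P\text{ is well formed and }U\text{ accepts }\widehat P\}.$$

The counter bits serve only to force $2^{h+1}\le n$ in a way that a finite automaton can check.

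**Proposition 18.** *A simple probabilistic $k$-pointer machine decides $\mathcal L_k$ with zero error, in expected time $O(n^{k+2})$.*

*Proof.* The machine first checks well-formedness deterministically. In one scan it verifies that each unflagged side of a box letter faces an unflagged side of another, and that the two letters have the same flags on their perpendicular sides. This forces a partition into correctly flagged rectangles.

In a second scan it stops at each anchor and checks the marks. It also checks that the counter columns start at $0\cdots0$, increase by one without overflow, and end at $1\cdots1$. It then follows the flags back to the anchor.

The machine now runs $U$ on $\widehat P$. To evaluate a box from its anchor, it walks right to the mark. It then walks up, stopping at each cell with probability $1/2$, and in any case at the top. It remembers the data bit there, walks to the left column, notes whether the cell it reaches is marked, and walks down to the anchor. If that cell was marked, the remembered bit is the value. Otherwise it tries again.

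An attempt takes $O(n)$ steps and succeeds with probability at least $2^{-(h+1)}\ge1/n$. It never gives a wrong value. Since $U$ halts, it makes $O(n^k)$ steps, and the bound follows. ∎

## 6 The Graphing of a Deterministic Machine

Fix a deterministic $k$-pointer machine $M$ over $\Sigma$, not necessarily simple. We may assume that it accepts only in one configuration $\gamma_{\rm acc}$, which has all pointers at $0$ and differs from the initial configuration $\gamma_{\rm init}$. Let $q$ be its number of states.

### 6.1 Indistinguishable Boxes

The *core* of a box of order $h$ is the $h\times h$ square whose lower left cell is at offset $(1,1)$ from the anchor. It contains no mark. Varying its data bits gives $2^{h^2}$ cores. Put $R=qh^2$.

A *trial* consists of a pair $(i,j)$ with $i\ne j$, a state, and a cell on the border of the core. To run it, start $M$ in that state with $(z_i,z_j)$ on that cell. Let this pair read the core, and give *neutral* answers to the rest of the observation: all other letters are $0$, no two pointers are equal, and no pointer is at an end.

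Within $R$ steps one of three things happens. The first to happen gives the *outcome*.

- The machine halts. The outcome is *halt*.
- The pair leaves the core. The outcome is *exit*, with the new state and the total displacement of the pointers.
- The state and the position in the core repeat. The outcome is *loop*, with the displacement $w$ of the pointers over one minimal period.

**Lemma 19.** *For some $h\ge2$ there are two boxes of order $h$, with values $0$ and $1$, that agree outside their cores and give the same outcome in every trial.*

*Proof.* There are at most $4k^2qh$ trials, each with at most $1+(q+1)(2R+1)^k$ outcomes. So the cores have only $2^{O(h\log h)}$ different lists of outcomes. For large $h$, two distinct cores have the same list. Complete both to boxes with zero data bits, and place the marks so as to select a cell where the cores differ. ∎

Fix these boxes and put $p=2^{h+1}$. Extend each upwards by zeros to a $p\times p$ square, called a *tile*.

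For a base $B$ and tables $\rho$, we define the matrix $P(B,\rho)$ by modifying the layout. For each hidden layer $g_j$, and all $x,y\in[m]$ with $\lfloor x/B^2\rfloor=\lfloor y/B^2\rfloor$, place a tile with its anchor at $(\mathrm{col}(x),\mathrm{row}_j(y))$. Use the tile of value $1$ if $g_j(x)=y$, and the tile of value $0$ otherwise. Then $P(B,\rho)$ is well formed, and its decoding is the layout.

Each tile has an address $\alpha$, which is a definable function of its position. In the table layer of $\rho_\ell$ it is $(\ell,\ x\bmod B^2,\ y\bmod B^2)$. In the query layer it consists of digits $2,\dots,6$ of $x$. In both cases, the value of the tile is a definable function of its position and the single bit $\rho[\alpha]$.

### 6.2 Configurations

Let $S$ be the union of the tiles, the cells with $\#$, and the cells with $1$ in the public layers. This set is definable and independent of $\rho$. The matrix is $0$ outside $S$, and
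$$S\subseteq[s,2s)\times[3s,(J+3)s].\tag{2}$$
From now on $B$ exceeds a threshold depending on $M$. Below that threshold we take all definable sets to be empty.

**Definition 20.** An *incident* of a configuration is any of the following:

- an ordered pair $(i,j)$ such that $(z_i,z_j)$ is within distance $R$ of $S$;
- two distinct pointers within distance $2R$ of each other;
- a pointer within distance $R$ of $0$ or of $n-1$.

A pair $(i,j)$ is *covered* if $(z_i,z_j)$ lies in a tile. A configuration is

- *quiet* if it has no incident;
- *open* if it has an incident but no covered pair;
- *isolated* if it has a covered pair and this is its only incident;
- *exposed* if it has a covered pair and another incident.

These four classes are definable by Remark 7. The configurations $\gamma_{\rm init}$ and $\gamma_{\rm acc}$ are open.

**Lemma 21.** *There are $O(B^d)$ open configurations and $O(B^{d-c+4})$ exposed ones.*

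*Proof.* Recall that $n=O(m)$ and $B^d=m^{k-1}$. The tiles of a hidden layer form $m/B^2$ solid squares of side $pB^2$, and the rest of $S$ has $O(m)$ cells. Hence $O(mB^2)$ cells lie within distance $R$ of $S$, and only $O(m)$ of them lie outside the tiles. By (2), no pair $(i,i)$ is an incident. Each possible incident of an open configuration therefore leaves $O(m^{k-1})$ choices for the pointers.

In an exposed configuration, fix a covered pair $(i,j)$. It has $O(mB^2)$ possible positions. By (2), no other incident involves only $z_i$ and $z_j$. So a second incident involves a third pointer $z_l$. In particular, there are no exposed configurations when $k=2$. The possibilities are these.

- The pointer $z_l$ is near an end or near another pointer. Given the other pointers, it has $O(1)$ values.
- The incident is $(i,l)$. The column $z_i$ is far from the vertical segment, so the cells of $S$ in nearby columns lie in $O(B^2)$ rows. Thus $z_l$ has $O(B^2)$ values.
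- The incident is $(l,j)$. The row $z_j$ is far from the horizontal segments and from the other layers. Again $z_l$ has $O(B^2)$ values.
- The incident is a pair of two further pointers. This pair has $O(mB^2)$ positions.

The pairs $(l,i)$ and $(j,l)$ are excluded by (2). In every case the $k-2$ pointers other than $z_i,z_j$ have $O(B^2m^{k-3})$ positions. The total is $O(B^4m^{k-2})=O(B^{d-c+4})$. ∎

### 6.3 The Graphing

Suppose $\gamma$ is isolated and its covered pair is on the border of a core. Then $\gamma$ determines a trial, and we define its *jump* from the outcome.

- For *halt*, the jump is undefined.
- For *exit*, the jump applies the recorded change of state and displacement.
- For *loop*, the jump adds $w$ to the pointers and keeps the state.

By Lemma 19, the jump does not depend on the value of the tile. In the last case it leaves the covered pair where it was.

**Definition 22.** Number the ordered pairs of pointers by $\nu\in[k^2]$. For a configuration $\gamma$, let $\alpha_\nu(\gamma)$ be the address of the tile under pair $\nu$, or zero if that pair is not covered.

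The set $V$ of *vertices* consists of the open configurations and of the pairs $(\gamma,\beta)$, where $\gamma$ is exposed and $\beta\in\{0,1\}^{k^2}$. The bit $\beta_\nu$ is a proposed value of $\rho[\alpha_\nu(\gamma)]$. The map $\mathrm{ans}_\rho:V\to V$ replaces these bits by their true values, and fixes open configurations.

The partial map $f:V\to V$ is computed as follows.

1. Make one step of $M$, using $\beta$ to determine the values of the tiles that are read.
2. Suppose the result is isolated, and its covered pair is in a core that this pair already occupied before step 1. Then continue with the same value for that tile, as long as the configuration is isolated and the pair stays in that core.
3. While the configuration is quiet or isolated, make a jump if it has a covered pair in a core, and make a step of $M$ otherwise.

If this ends in an open configuration $\gamma'$, return $\gamma'$. If it ends in an exposed one, return $(\gamma',0)$. If a step or jump is undefined, or if the procedure never ends, then $f$ is undefined.

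Whenever step 3 calls for a jump, the covered pair is on the border of its core. Indeed, it has either just entered that core, or been left in place by a loop jump. Neither $V$ nor $f$ depends on $\rho$.

**Proposition 23.** *The map $f$ is definable. For all tables $\rho$, the machine $M$ accepts $P(B,\rho)$ if and only if the orbit of $\gamma_{\rm init}$ under $\mathrm{ans}_\rho\circ f$ contains $\gamma_{\rm acc}$.*

*Proof.* *Definability.* Step 1 is definable, since the letters read are definable from the configuration and $\beta$.

The loops in steps 2 and 3 are driven by a *phase* from a finite set. In a quiet configuration the phase is the state. In an isolated one it also includes the covered pair, its position modulo $p$, and, in step 2, the value of its tile. A quiet configuration is followed by a quiet or open one. After an isolated configuration, its covered pair is still an incident. So a single loop never passes between quiet and isolated configurations, and never changes its covered pair.

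As long as the loop lasts, the phase therefore determines the next phase and the displacement of the pointers. The sequence of phases stops or is eventually periodic. Hence the configuration after $t$ iterations is a Presburger function of $t$ and of the starting configuration.

If the displacement over a period is nonzero, the loop ends within $O(m)$ iterations, because the pointers stay in $[n]$. Otherwise it ends within $O(1)$ iterations or never. The condition for leaving the loop is definable. By Remark 7, so are the first time it holds and the configuration at that time.

*Correctness.* Let $\theta(\gamma)\in\mathbb N\cup\{\infty\}$ be the number of steps that $M$ takes from $\gamma$ to $\gamma_{\rm acc}$ on $P(B,\rho)$. Start the procedure at a vertex other than $\gamma_{\rm acc}$ that is fixed by $\mathrm{ans}_\rho$. We claim that each step or jump from $\gamma$ to $\gamma'$ satisfies
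$$\theta(\gamma)=\theta(\gamma')+t\quad\text{for some integer }t\ge1,\tag{3}$$
and that $\theta(\gamma)=\infty$ if the step or jump is undefined.

This is clear for steps, which are true steps of $M$. Consider a jump from $\gamma$. Since $\gamma$ is isolated, moving every pointer by at most $R$ leaves the observation neutral, apart from the letter under the covered pair. The true run therefore follows the trial up to its outcome. This settles *halt* and *exit*.

For *loop*, suppose the first repetition in the actual core is between times $t_0$ and $t_0+t\le R$. Then $\|w\|_\infty\le t$. The run from $\gamma+w$ stays within distance $R$ of $\gamma$ for $t_0$ steps, so it also follows the trial. At time $t_0$ it reaches the configuration that the run from $\gamma$ reaches at time $t_0+t$. Neither segment contains $\gamma_{\rm acc}$. This proves (3).

By (3), the map $\mathrm{ans}_\rho\circ f$ preserves both finiteness and infiniteness of $\theta$ along the orbit. When $\theta$ is finite and positive, the procedure ends and $\theta$ decreases. The equivalence follows. ∎

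### 6.4 Diagonalisation

**Theorem 24.** *For every deterministic $k$-pointer machine $M$ over $\Sigma$, there is a matrix $P$ such that $P\in\mathcal L_k$ if and only if $M$ accepts $P$.*

*Proof.* *Coordinates.* Let $V_0$ consist of $\gamma_{\rm init}$, $\gamma_{\rm acc}$ and the vertices $(\gamma,\beta)$. We embed $V$ definably in some $\Lambda\times[B]^d$. On $V\setminus V_0$ we use Lemmas 8 and 21. The points of $V_0$ receive a new label $\bot$ and the following digits.

- For $\gamma_{\rm init}$, all digits are $0$.
- For $\gamma_{\rm acc}$, digit $1$ is $1$ and all others are $0$.
- For $(\gamma,\beta)$, digit $0$ is $0$ and digit $1$ is $2$. Digit $6\nu+2$ is $\beta_\nu$, and the five digits after it are $\alpha_\nu(\gamma)$. The remaining $d-6k^2-2=d-c+5$ digits identify $\gamma$.

The last encoding exists by Lemmas 8 and 21, with one digit holding the label. Lemma 21 also gives $\mu(V_0)=0$.

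*Induction.* Theorem 11 gives a definable set $A\supseteq V_0$ with $\mu(A)<1/2$ and $f_A$ definable. Extend $f_A$ by the identity to a total definable map $F:A\to A$.

The map $\mathrm{ans}_\rho$ preserves $V_0$ and is the identity elsewhere. So the orbit of $\gamma_{\rm init}$ under $\mathrm{ans}_\rho\circ F$ consists of the points of $A$ on its orbit under $\mathrm{ans}_\rho\circ f$. By Proposition 23, for every $\rho$ it contains $\gamma_{\rm acc}$ exactly when $M$ accepts $P(B,\rho)$.

*Tables.* Take $b$ large and $B=b^e$. By Lemma 10,
$$|\mathrm{ends}(A_B)|\le(1-1/b)\,b^{2d}.$$
We can therefore choose a packing with two properties. On the label $\bot$, it leaves both end slices unchanged. On all other labels, it produces a slice $0$ whose coordinate $0$ is nonzero. These requirements do not conflict, because digit $0$ vanishes on $V_0$. Thus $\mathrm{enc}$ leaves the digits of the points of $V_0$ unchanged, and digit $0$ of $\mathrm{enc}(a)$ is nonzero for every other $a\in A_B$.

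Nothing chosen so far depends on $\rho$. We now let $\rho$ be the tables that Theorem 14 gives for $F$ and this packing, and put $P=P(B,\rho)$.

*The run of $U$.* The program of Section 5.2 starts with memory $\mathrm{enc}(\gamma_{\rm init})$. Suppose a round starts with $\mathrm{enc}(a)$. Step 1 produces $\mathrm{enc}(F(a))$. By the choice of coordinates and packing, step 2 produces $\mathrm{enc}(\mathrm{ans}_\rho(F(a)))$. Step 3 accepts exactly when this vertex is $\gamma_{\rm acc}$.

By Lemma 16, $U$ accepts $\widehat P$ exactly when $M$ accepts $P$. Since $P$ is well formed, the theorem follows. ∎

*Proof of Theorem 1.* Proposition 18 gives the probabilistic machine for $\mathcal L_k$. If a deterministic $k$-pointer machine accepted $\mathcal L_k$, Lemma 4 would give one accepting its complement. That machine would contradict Theorem 24. Lemma 5 reduces the alphabet to $\{0,1\}$. ∎

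## 7 Perspectives

The lower bound for $\mathcal L_k$ is exact. A deterministic machine with $k+1$ pointers decides it, by using the extra pointer to measure the height of the marked row in each box. It would be interesting to know whether removing randomness can ever cost more than one pointer.

The case of words needs a further idea. Our tables fill a region of the matrix that has a boundary of length $O(n)$, that can be entered from every value of a register, and that two pairs of pointers rarely occupy at the same time. We know no substitute for such a region on a one-dimensional tape.

One may also ask whether nondeterministic $k$-pointer machines are closed under complement for large $k$. Here the invariants proposed in [21] point to a limit of the present method. Theorem 11 uses the fact that the graphing is a single map. For an aperiodic probability-measure-preserving equivalence relation, Gaboriau's induction formula and cost inequality [10, 11] show that the unnormalised cost on any complete section is at least the first $\ell^2$-Betti number. When that number is positive, induction cannot make the cost arbitrarily small. A diagonalisation against nondeterministic machines is therefore likely to need a different speed-up.
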